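\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\lk}{\overline{\kappa}}

\title[Symplectic invariance of log Kodaira dimension]
{A short proof of McLean's theorems on the symplectic invariance of log Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLean proved that symplectomorphic acyclic affine surfaces have equal log Kodaira
dimension. He also proved a partial analogue for threefolds, and showed that the
symplectic structure of a smooth affine variety determines whether its compactifications
are uniruled. We give short proofs of all three theorems. The proofs use no degeneration
to the normal cone, no classification of acyclic surfaces of log Kodaira dimension $1$
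and no minimal model program. The theorem on threefolds is obtained in every dimension
and with one hypothesis fewer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth projective variety is a symplectic manifold, and some of its birational geometry
can be recovered from this structure. For surfaces, even the diffeomorphism type determines
the Kodaira dimension \cite{FM}. In every dimension, Koll\'ar \cite{Ko2} and Ruan \cite{Ru}
detected uniruledness with Gromov--Witten invariants.

A smooth affine variety $A\subset\C^N$ inherits a symplectic form from $\C^N$. By
\cite{EG}, the resulting symplectic manifold does not depend on the embedding. McLean
\cite{McL} studied what it remembers about the log Kodaira dimension $\lk(A)$. He proved
the following for symplectomorphic smooth affine varieties $A$ and $B$.
\begin{enumerate}
\item If $A$ is an acyclic surface then $\lk(B)=\lk(A)$.
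\item Let $A$ be a threefold with $\lk(A)=2$, compactified by a nef simple normal crossing
divisor $D$ such that $|D|$ has a smooth member. Then $\lk(B)\leq 2$.
\item A compactification of $A$ is uniruled exactly when a compactification of $B$ is.
\end{enumerate}
We reprove these statements as Theorems \ref{thm:surfaces}, \ref{thm:nef} and
\ref{thm:uniruled}. Our version of (2) holds in any dimension $n\geq2$ when $\lk(A)=n-1$,
and does not need the smooth member.

McLean's argument passes through a notion of uniruledness for Liouville domains, whose
invariance under restriction and deformation he establishes. He returns to algebraic curves
by degenerating to the normal cone and applying Fish's compactness theorem \cite{Fi}.
For (1) he works through three cases of the explicit description \cite{GM} of acyclic
surfaces with $\lk=1$. For (2) he uses Kishimoto's minimal model theory of affine
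threefolds \cite{Ki}. Later work has quoted his passage to algebraic curves \cite{Li,Zh}
or adapted the degeneration \cite{Cho,Pi}, and we know of no other proof of the three
theorems.

We keep McLean's basic plan, which is to find pseudoholomorphic spheres in a
compactification of $A$, regard pieces of them as holomorphic curves in $B$, and take a
limit. There are three simplifications.

First, one explicit formula embeds the whole of $B$, with a multiple of its Fubini--Study
form, into a compactification of $A$. The pieces of spheres therefore have bounded
Fubini--Study area, and Bishop's classical theorems give an algebraic limit inside $B$
itself. Its genus and number of punctures are read off from a branched covering. Liouville
domains and degenerations do not appear.

Second, on a surface we choose the almost complex structure to be generic in a region
separating the boundary from the part of $B$ in use. The fibre class of a ruling then meets
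every holomorphic sphere nonnegatively. This works for any boundary divisor, so there are
no cases to consider.

Third, when $\lk(A)=\dim A-1$ we take the required rational curves directly from the
Iitaka fibration. Its general fibre turns out to miss the exceptional divisors of a
resolution, and this replaces both \cite{GM} and \cite{Ki}.

Section \ref{sec:uniruled} shows how to carry curves from $A$ to $B$. Section
\ref{sec:spheres} lists the standard facts on closed holomorphic spheres that we quote, and
Section \ref{sec:criteria} uses them to produce curves on the side of $A$. Statements (1)
and (2) are proved in Section \ref{sec:kodaira} and statement (3) in Section
\ref{sec:compactifications}. No result of \cite{McL} is assumed. Ideas taken from there
are pointed out where they occur.

\section{Uniruled affine varieties}\label{sec:uniruled}

Varieties are irreducible and defined over $\C$. We write $d^cf=-df\circ i$. On a smooth
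closed subvariety $A\subset\C^N$ put
\begin{gather*}
\rho=|z|^2,\qquad \lambda=d^c\rho,\qquad \omega=d\lambda,\\
\phi=\log(1+\rho),\qquad \theta=d^c\phi=e^{-\phi}\lambda,\qquad \sigma=d\theta,
\end{gather*}
with a subscript $A$ when needed. Up to universal constants, $\omega$ is the standard form
of $\C^N$ and $\sigma$ is the Fubini--Study form of $\P^N$. Affine varieties are called
{\it symplectomorphic} if they are so for the forms $\omega$. By \cite{EG} we may choose
the embeddings as we please.

A {\it good compactification} of $A$ is a smooth projective variety $X\subset\P^N$ such
that $A=X\cap\C^N$ and $D=X\setminus A$ is a simple normal crossing divisor. The form
$\sigma$ is then a K\"ahler form on $X$, and it is exact on $A$.

Every projective compactification of $A$ is dominated by a good one. To see this, start
from the closure of $A$ in a projective space. By \cite{Hi}, blowups with centres outside
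$A$ make it smooth with simple normal crossing boundary, and resolve its map to the given
compactification. If $H$ is an effective ample divisor whose support is the boundary, and
$b$ is one of these blowups with exceptional divisor $E$, then $mb^*H-E$ is again such a
divisor for large $m$. A multiple of the last of these divisors gives the embedding.

\begin{defn}\label{defn:uniruled}
An affine variety is {\bf algebraically $k$-uniruled} if each of its points is in the image
of a nonconstant morphism from the complement of at most $k$ points in $\P^1$.

A good compactification $X=A\cup D$ is {\bf symplectically $k$-uniruled} if there is a
constant $\Lambda$ with the following property. Let $K\subset A$ be compact and let $J_0$
be a $\sigma$-compatible almost complex structure on $X$. Then there is a
$\sigma$-compatible $J$, equal to $J_0$ on $K$, such that the nonconstant $J$-holomorphic
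maps $u:\P^1\to X$ with
\[ \int u^*\sigma\leq\Lambda\qquad\text{and}\qquad \#u^{-1}(D)\leq k \]
cover a dense subset of $X$.
\end{defn}

The first notion is McLean's, and the second is a variant of his compactified
$k$-uniruledness. This section is devoted to the following theorem.

\begin{theorem}\label{thm:transfer}
Let $A$ and $B$ be symplectomorphic smooth affine varieties. If $A$ has a symplectically
$k$-uniruled good compactification, then $B$ is algebraically $k$-uniruled.
\end{theorem}

The proof rests on two lemmas. The first uses McLean's observation that the Liouville flow
of $\theta$ reaches infinity in bounded time, which we prove again in Step 2.

\begin{lemma}\label{lem:embedding}
Let $A$ and $B$ be symplectomorphic, each embedded by means of a good compactification.
Then there are $\epsilon>0$ and an open embedding $\iota:B\to A$ which is a homotopy
equivalence and satisfies $\iota^*\sigma_A=\epsilon\sigma_B$.
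\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:embedding}]
{\it Step 1}: We compare $\sigma$ with $\omega$, on either variety. Let $Z$ be the vector
field with $\omega(Z,\cdot)=\lambda$. It is the gradient of $\rho$ for the metric of
$\omega$, namely half the tangential part $z^{\top}$ of the position vector. So
$0\leq d\rho(Z)=|z^{\top}|^2\leq\rho$, and $Z$ has a complete flow $\psi_t$ with
$\psi_t^*\lambda=e^t\lambda$. Define
\[ \Psi(y)=\psi_{-\phi(y)}(y). \]
This map is homotopic to the identity. As $\lambda(Z)=0$, we have
$\Psi^*\lambda=e^{-\phi}\lambda=\theta$. Thus $\Psi^*\omega=\sigma$, and $\Psi$ is a local
diffeomorphism. On a trajectory $y(t)=\psi_t(y)$ it acts by $y(t)\mapsto y(\tau(t))$, where
\[ \tau(t)=t-\phi(y(t))\leq t,\qquad \tau'(t)=1-\frac{d\rho(Z)}{1+\rho}>0. \]
A gradient trajectory is either constant or injective, so $\Psi$ is injective. Moreover
$\tau$ takes every value up to $\tau(0)=-\phi(y)$. Hence
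\begin{equation}\label{eq:image}
\psi_{-T}(y)\text{ lies in the image of $\Psi$ whenever }T\geq\phi(y).
\end{equation}

{\it Step 2}: We compress $B$ into a compact subset of itself. The $\sigma$-dual of
$\theta$ is the gradient $\nabla\phi$ for the metric of $\sigma$. Since $\phi$ is
exhausting, the time one flow of $-\nabla\phi$ is defined on all of $B$. It is an open
embedding $\chi:B\to B$, homotopic to the identity, with $\chi^*\sigma=e^{-1}\sigma$.

The function $h=e^{-\phi}=1/(1+|z|^2)$ extends to a real analytic function on the
compactification of $B$, vanishing exactly on the boundary. By the {\L}ojasiewicz gradient
inequality \cite[\S6]{BM} and compactness, there are $c,\delta>0$ such that
$|dh|^2\geq ch^{2-\delta}$ wherever $h\leq c$. Along the flow of $-\nabla\phi=\nabla h/h$
the function $h$ never decreases, and $\frac{d}{dt}h^\delta\geq c\delta$ for as long as
$h\leq c$. So $h\circ\chi\geq\min\{c,(c\delta)^{1/\delta}\}$, and $\chi(B)$ is relatively
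compact in $B$.

{\it Step 3}: Let $f:(B,\omega_B)\to(A,\omega_A)$ be a symplectomorphism. By Step 2,
$\phi_A$ is bounded by some $T$ on the image of $f\circ\Psi_B\circ\chi$. By
\eqref{eq:image} we can define
\[ \iota=\Psi_A^{-1}\circ\psi_{-T}\circ f\circ\Psi_B\circ\chi. \]
This open embedding is homotopic to $f$, and $\iota^*\sigma_A=e^{-T-1}\sigma_B$.
\end{proof}

The second lemma uses two theorems of Bishop \cite{Bi}; see also \cite[\S\S15--18]{Chi}.
An {\it analytic curve} is a closed analytic subset of pure dimension one, and area is
measured with $\sigma$.
\begin{enumerate}
\item[(B1)] Let $C_j$ be analytic curves of area at most $\Lambda$ in open balls that
exhaust $\C^N$. Then a subsequence converges to a possibly empty analytic curve
$C\subset\C^N$ of area at most $\Lambda$. Convergence means that an open set meeting $C$
meets $C_j$ for large $j$, and a compact set missing $C$ misses $C_j$ for large $j$.
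\item[(B2)] An analytic curve of finite area in $\C^N$ has analytic closure in $\P^N$. It
is therefore algebraic, by Chow's theorem.
\end{enumerate}

\begin{lemma}\label{lem:limit}
Let $B\subset\C^N$ be a closed subvariety and let $R_j\to\infty$. Let
$\Omega_j\subset\P^1$ be connected open sets whose complements have at most $k$
components, and let
\[ v_j:\Omega_j\to B\cap\{\rho<R_j\} \]
be nonconstant proper holomorphic maps with $\int v_j^*\sigma$ bounded. Suppose that points
$p_j\in v_j(\Omega_j)$ converge to $p$. Then $p$ is in the image of a nonconstant morphism
to $B$ from the complement of at most $k$ points in $\P^1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
The images $v_j(\Omega_j)$ are analytic curves because the maps are proper. By (B1) and
(B2) we may assume that they converge to an algebraic curve $C\subset B$ containing $p$.
Let $C'$ be an irreducible component of $C$ through $p$. Its normalization is a compact
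Riemann surface $S$ with $m$ points removed. We must show that $S$ has genus zero and that
$m\leq k$.

Choose a linear function $x$ on $\C^N$ whose restriction to $C$ is finite. Outside a finite
set $\Sigma\subset\C$, this restriction is an unramified covering of smooth curves. Let $V$
be a large disc $\{|x|\leq r\}$ with small open discs around the points of $\Sigma$ removed.
We choose the radii so that $\partial V$ avoids the countably many critical values of all
the functions $x\circ v_j$. Then $S_0=C'\cap x^{-1}(V)$ is $S$ with finitely many disjoint
discs removed. It is connected, and exactly $m$ of its boundary circles lie over
$\{|x|=r\}$.

Choose $\eta>0$ so that distinct points of $C$ in the same fibre over $V$ are more than
$2\eta$ apart. The compact tube
\[ \mathcal T=\{s+w\ :\ s\in S_0,\ w\in\ker x,\ |w|\leq\eta\} \]
has a holomorphic projection $\pi(s+w)=s$ onto $S_0$, and its wall $\{|w|=\eta\}$ misses
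$C$. Fix $j$ so large that $\mathcal T\subset\{\rho<R_j\}$ and that $v_j(\Omega_j)$ meets
$\mathcal T$ but misses the wall. Let $W$ be a component of $v_j^{-1}(\mathcal T)$. It is
compact, and near each of its points it coincides with $(x\circ v_j)^{-1}(V)$. So $W$ is a
smoothly bounded subsurface of $\P^1$, and its boundary is the part lying over
$\partial V$. This boundary is nonempty because $\Omega_j$ is not compact. It follows that
\[ \pi\circ v_j:W\to S_0 \]
is a branched covering of compact connected surfaces with boundary.

Filling all boundary circles with discs, we extend this covering to a map $S^2\to S$ of
positive degree. Such a map is injective on $H^1(S;\Q)$, so $S$ has genus zero.

At least $m$ boundary circles of $W$ lie over $\{|x|=r\}$. They bound disjoint discs
complementary to $W$ in $\P^1$. Let $\Delta$ be one of these discs. The function
$|x\circ v_j|$ equals $r$ on $\partial\Delta$ and exceeds $r$ just inside $\Delta$. By the
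maximum principle, $\Delta$ is not contained in $\Omega_j$. Since
$\partial\Delta\subset\Omega_j$, the disc contains a whole component of
$\P^1\setminus\Omega_j$. Hence $m\leq k$.
\end{proof}

In the next proof, holes are counted with a form of the integrated maximum principle
\cite[Lemma 7.2]{AS}, which serves the same purpose in \cite{McL}.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $X=A\cup D$ be the given compactification, with its constant $\Lambda$. Embed $B$ by
means of any good compactification, and take $\iota$ and $\epsilon$ from Lemma
\ref{lem:embedding}. Fix $p\in B$ and an integer $j>\rho(p)$. The map $\iota$ carries the
complex structure of $B$ to a $\sigma_A$-compatible one. So there is a compatible $J_0$ on
$X$ which agrees with it on $K=\iota(\{\rho\leq j+1\})$.

Definition \ref{defn:uniruled} gives $J$ and a sphere $u$ through a point $\iota(p_j)$,
where $|p_j-p|<1/j$ and $\rho(p_j)<j$. The map $v=\iota^{-1}\circ u$ is holomorphic on the
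preimage of $\iota(\{\rho<j+1\})$. Choose a regular value $R_j\in(j,j+1)$ of
$\rho\circ v$. Let $\Omega_j$ be a component of $\{\rho\circ v<R_j\}$ whose image contains
$p_j$, and put $v_j=v|_{\Omega_j}$. This is a proper map to $B\cap\{\rho<R_j\}$, and
$\int v_j^*\sigma_B\leq\Lambda/\epsilon$. It is nonconstant, since otherwise $\Omega_j$
would be all of $\P^1$ and $u$ would be constant.

The complement of $\Omega_j$ is a union of disjoint closed discs. We claim that each such
disc $\Delta$ meets $u^{-1}(D)$. Suppose instead that $u(\Delta)\subset A$. Since $\iota$
is a homotopy equivalence, the loop $v|_{\partial\Delta}$ is then contractible in $B$. The
form $\iota^*\theta_A-\epsilon\theta_B$ is closed, so
\[ 0\leq\int_\Delta u^*\sigma_A=\int_{\partial\Delta}u^*\theta_A
   =\epsilon\int_{\partial\Delta}v^*\theta_B. \]
Let $\nu$ be the outward normal of $\Delta$, so that $i\nu$ orients $\partial\Delta$. As
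$\nu$ points into $\Omega_j$ and $R_j$ is a regular value,
\[ v^*\theta_B(i\nu)=d(\phi\circ v)(\nu)<0. \]
This contradiction proves the claim.

Thus $\P^1\setminus\Omega_j$ has at most $k$ components. Letting $j\to\infty$, we obtain
the required curve through $p$ from Lemma \ref{lem:limit}.
\end{proof}

\section{Holomorphic spheres in closed manifolds}\label{sec:spheres}

Let $X$ be a smooth projective variety with a K\"ahler form $\sigma$. All almost complex
structures are compatible with $\sigma$. By a {\it $J$-sphere} we mean the image of a
somewhere injective $J$-holomorphic map $\P^1\to X$. A {\it $J$-curve in the class $\beta$}
is a connected union of distinct $J$-spheres $C_1,\dots,C_l$, with multiplicities
$m_i\geq1$ such that $\sum m_i[C_i]=\beta$.

The first three facts concern the case $\dim_\C X=2$, and they are all that Theorem
\ref{thm:surfaces} needs from this section. They can be found in the books \cite{MS} and
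\cite{We}.
\begin{enumerate}
\item[(S1)] {\it Positivity of intersections and adjunction.} Distinct $J$-spheres satisfy
$C\cdot C'\geq0$, with strict inequality if they meet. Every $J$-sphere satisfies
$C^2\geq c_1(X)\cdot C-2$, with equality only if it is embedded.
\item[(S2)] {\it Transversality.} Given an open set $U$, any $J$ can be perturbed inside
$U$ so that all $J$-spheres meeting $U$ are regular. Such a sphere lies in a moduli space
of real dimension $2c_1(X)\cdot C-2$, so $c_1(X)\cdot C\geq1$.
\item[(S3)] {\it Persistence of spheres} \cite{McD}. Let $S$ be an embedded symplectic
sphere with $S^2=-1$ or $S^2=0$. Then for every $J$ there is a $J$-curve in the class
$[S]$. If $S^2=0$, there is one through every point.
\end{enumerate}

The last fact holds in any dimension. Call a rational curve {\it moving} if it belongs to
an algebraic family of rational curves that covers a dense subset of $X$.
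\begin{enumerate}
\item[(S4)] {\it The Koll\'ar--Ruan theorem} \cite{Ko2,Ru}. Let $H$ be an ample divisor and
$F$ a moving rational curve. Then there is a class $\beta$ of an algebraic curve, with
$H\cdot\beta\leq H\cdot F$, such that for every $J$ there is a $J$-curve in the class
$\beta$ through every point.
\end{enumerate}
Here $\beta$ is the class of a rational curve of least $H$-degree through a very general
point. Koll\'ar and Ruan show that this class has a nonzero genus zero Gromov--Witten
invariant with a point insertion. Their argument is recalled in \cite[\S4]{HLR} and
\cite[\S2]{Ti}.

\section{Two criteria for uniruledness}\label{sec:criteria}

In this section $X=A\cup D$ is a good compactification. Suppose that $J$ is standard near
$D$, and that $u:\P^1\to X$ parameterizes a $J$-sphere $C\not\subset D$. Let $G$ be an
effective integral divisor with support $D$. Each point of $u^{-1}(D)$ contributes a
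positive integer to $G\cdot C$, so
\begin{equation}\label{eq:count}
\#u^{-1}(D)\leq G\cdot C.
\end{equation}

The first criterion takes the place of McLean's case analysis, which also relies on the
persistence of exceptional spheres. Almost complex structures that are generic away from a
divisor are a familiar tool in dimension four; compare \cite{MO} and \cite{LN}. Classes
meeting all $J$-holomorphic curves nonnegatively are studied in general in \cite{LZ}.

\begin{lemma}\label{lem:surface}
Suppose that $X$ is a surface containing a smooth rational curve $F$ with $F^2=0$ and
$D\cdot F\leq k$. Then $X$ is symplectically $k$-uniruled.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:surface}]
Given $K$ and $J_0$, choose a closed neighbourhood $\mathcal N$ of $D$ disjoint from $K$.
Let $J$ be equal to $J_0$ on $K$, standard on $\mathcal N$, and as in (S2) on
$U=X\setminus(K\cup\mathcal N)$.

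{\it Step 1}: We show that $F\cdot C\geq0$ for every $J$-sphere $C$. If $C^2\geq0$ this
follows from (S1), because $[F]$ is the class of a $J$-curve by (S3). So let $C^2<0$. As
$F$ is irreducible and $F^2=0$, it is nef. It is therefore enough to represent $[C]$ by an
effective algebraic curve.

If $C\subset\mathcal N$ then $C$ is itself algebraic. Otherwise $C$ meets $U$, since it is
connected and, $\sigma$ being exact on $A$, it meets $D$. Then (S1) and (S2) give
\[ -1\geq C^2\geq c_1(X)\cdot C-2\geq-1. \]
So $C$ is an embedded symplectic sphere with $C^2=-1$. Now (S3), applied to the standard
complex structure, supplies the algebraic curve.

{\it Step 2}: By (S1), a class of negative square contains at most one $J$-sphere. The
points of $A$ that lie on none of these countably many spheres are dense. Let $q$ be such a
point. By (S3) there is a $J$-curve $\sum m_iC_i$ in the class $[F]$ with $q\in C_1$, and
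so $C_1^2\geq0$. From $0=F^2=\sum m_iF\cdot C_i$ and Step 1 we get
\[ 0=F\cdot C_1=m_1C_1^2+\sum_{i>1}m_i\,C_i\cdot C_1. \]
No term on the right is negative. Since the curve is connected, (S1) shows that $C_1$ is
its only component. Thus $[F]=m_1[C_1]$. The area of $C_1$ is at most
$\Lambda=\int_F\sigma$, and $D\cdot C_1\leq k$. The lemma follows from \eqref{eq:count}.
\end{proof}

The second criterion combines McLean's use of a nef divisor to count punctures with a
suitable choice of polarization in (S4).

\begin{lemma}\label{lem:nef}
Suppose that $G$ is an effective nef integral divisor with support $D$, and that $F$ is a
moving rational curve with $G\cdot F\leq k$. Then $X$ is symplectically $k$-uniruled.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:nef}]
Choose an ample divisor $H$ and an integer $m>H\cdot F$. Apply (S4) to the ample divisor
$mG+H$. The resulting class satisfies
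\[ m\,G\cdot\beta\leq(mG+H)\cdot\beta\leq(mG+H)\cdot F<m(k+1), \]
so $G\cdot\beta\leq k$.

Given $K$ and $J_0$, let $J$ be equal to $J_0$ on $K$ and standard near $D$. Every
$J$-sphere $C$ has $G\cdot C\geq0$. This holds by nefness if $C\subset D$ and by
\eqref{eq:count} otherwise. Through any $q\in A$ there is a $J$-curve in the class $\beta$.
A component $C$ containing $q$ has $G\cdot C\leq G\cdot\beta\leq k$ and area at most
$\Lambda=\int_\beta\sigma$. The lemma follows from \eqref{eq:count}.
\end{proof}

\section{Log Kodaira dimension and rational curves}\label{sec:kodaira}

Let $X$ be a smooth projective compactification of a smooth variety $A$ by a simple normal
crossing divisor $D$. The {\it log Kodaira dimension} $\lk(A)$ is the Iitaka dimension of
$K_X+D$. We use the following basic properties \cite[Chapter 11]{Ii}. The number $\lk(A)$
does not depend on $X$. It is additive under products. If $A'\to A$ is a dominant morphism
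between smooth varieties of equal dimension, then $\lk(A)\leq\lk(A')$.

We need one lemma in each direction between $\lk$ and rational curves. The first is a
standard consequence of these properties and also appears in \cite{McL}.

\begin{lemma}\label{lem:bound}
Let $B$ be a smooth affine variety of dimension $n$ that is algebraically $k$-uniruled.
Then $\lk(B)=-\infty$ if $k=1$, and $\lk(B)\leq n-1$ if $k=2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
Put $S=\C$ if $k=1$ and $S=\C^*$ if $k=2$. The images of the nonconstant morphisms $S\to B$
cover $B$. These morphisms are tuples of polynomials or Laurent polynomials, so they are
parameterized by countably many varieties. Since $B$ is not a countable union of proper
subvarieties, the evaluation map $M\times S\to B$ is dominant for one of these varieties
$M$. At a general point its differential is surjective, and nonzero in the direction of
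$S$. So there is a smooth locally closed subvariety $M'\subset M$ of dimension $n-1$ for
which $M'\times S\to B$ is still dominant. Hence $\lk(B)\leq\lk(M')+\lk(S)$. Finally,
$\lk(\C)=-\infty$ and $\lk(\C^*)=0$.
\end{proof}

For surfaces the next lemma goes back to Kawamata \cite{Ka}. For threefolds, Kishimoto
\cite{Ki} constructed $\C^*$-fibrations under additional hypotheses.

\begin{lemma}\label{lem:iitaka}
Let $A$ be a smooth affine variety of dimension $n\geq2$ with $\lk(A)=n-1$. Let $X$ be any
smooth projective compactification of $A$ by a simple normal crossing divisor $D$. Then $X$
contains a smooth moving rational curve $F$ with trivial normal bundle and $D\cdot F=2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:iitaka}]
Put $L=K_X+D$. The Iitaka fibration theorem \cite[Theorem 2.1.33]{La} gives a birational
morphism $\mu:X'\to X$ from a smooth projective variety, and a morphism $\pi$ with
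connected fibres from $X'$ onto a variety of dimension $n-1$, with two properties. The map
$\pi$ is birationally equivalent to the one defined by $|mL|$ for large and divisible $m$,
and $\mu^*L$ has Iitaka dimension zero on a very general fibre $F$. Since $F$ is a smooth
curve, $\mu^*L\cdot F=0$.

As $X$ is smooth, the exceptional locus of $\mu$ is a divisor $E$, possibly empty. The
multiples of $\mu^*L+E$ have the same sections as those of $L$. So the Iitaka fibration of
$\mu^*L+E$ is also birationally equivalent to $\pi$, and the same theorem gives
$(\mu^*L+E)\cdot F=0$. Hence $E\cdot F=0$, and $\mu$ is an isomorphism near $F$.

We may therefore regard $F$ as a curve in $X$, with trivial normal bundle, whose
deformations cover a dense set. By adjunction,
\[ 0=L\cdot F=2g(F)-2+D\cdot F. \]
An affine variety contains no complete curve, so $D\cdot F>0$. Thus $g(F)=0$ and
$D\cdot F=2$.
\end{proof}

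\subsection{Dimension 2}

A surface is {\it acyclic} if it has the integral homology of a point. Like McLean, we use
Fujita's theorem that a smooth acyclic affine surface never has $\lk=0$, and is isomorphic
to $\C^2$ if $\lk=-\infty$ (\cite{Fu}; see also \cite[Chapter 3]{Mi}).

\begin{theorem}\label{thm:surfaces}
If a smooth affine surface $B$ is symplectomorphic to a smooth acyclic affine surface $A$,
then $\lk(B)=\lk(A)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
The surface $B$ is acyclic too, so by symmetry it is enough to show that
$\lk(B)\leq\lk(A)$. This is clear when $\lk(A)=2$, and $\lk(A)=0$ does not occur.

Suppose that $\lk(A)=1$. By Lemma \ref{lem:iitaka}, any good compactification of $A$
contains a smooth rational curve $F$ with $F^2=0$ and $D\cdot F=2$. By Lemma
\ref{lem:surface} and Theorem \ref{thm:transfer}, $B$ is algebraically $2$-uniruled. Lemma
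\ref{lem:bound} then gives $\lk(B)\leq1$.

Suppose that $\lk(A)=-\infty$, so that $A\cong\C^2$. Blowing up $\P^2$ at a point at
infinity gives a good compactification, and a general fibre $F$ of its ruling has
$D\cdot F=1$. The same argument with $k=1$ gives $\lk(B)=-\infty$.
\end{proof}

The second paragraph of this proof does not use acyclicity. It shows that no smooth affine
surface with $\lk=1$ is symplectomorphic to one with $\lk=2$.

\subsection{Dimension 3 and higher}

The case $n=3$ of the next theorem contains statement (2) of the introduction.

\begin{theorem}\label{thm:nef}
Let $A$ be a smooth affine variety of dimension $n\geq2$ with $\lk(A)=n-1$. Suppose that
$A$ has a smooth projective compactification $X$ by a nef simple normal crossing divisor
$D$. Then every smooth affine variety $B$ symplectomorphic to $A$ has $\lk(B)\leq n-1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
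Lemma \ref{lem:iitaka} gives a moving rational curve $F\subset X$ with $D\cdot F=2$. Let
$b:\widetilde X\to X$ be a good compactification of $A$ dominating $X$. The divisor
$G=b^*D$ is effective and nef, and its support is $\widetilde X\setminus A$. The proper
transform $\widetilde F$ of a general deformation of $F$ is a moving rational curve with
$G\cdot\widetilde F=2$. By Lemma \ref{lem:nef} and Theorem \ref{thm:transfer}, $B$ is
algebraically $2$-uniruled. Lemma \ref{lem:bound} finishes the proof.
\end{proof}

\section{Uniruled compactifications}\label{sec:compactifications}

For a complex projective variety, the following conditions are equivalent
\cite[IV.1]{Ko1}: it contains a moving rational curve; every point lies on a rational
curve; every point of some dense Zariski open subset lies on a rational curve. Such a
variety is called {\it uniruled}. This property is a birational invariant.

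\begin{theorem}\label{thm:uniruled}
Let $P$ and $Q$ be projective compactifications of symplectomorphic smooth affine varieties
$A$ and $B$. If one of $P$ and $Q$ is uniruled, then so is the other.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:uniruled}]
By symmetry we may assume that $P$ is uniruled. A good compactification of $A$ is
birational to $P$, so it contains a moving rational curve $F$. Let $G$ be its hyperplane
section at infinity and put $k=G\cdot F$. By Lemma \ref{lem:nef} and Theorem
\ref{thm:transfer}, $B$ is algebraically $k$-uniruled. So every point of $B$ lies on a
rational curve in $Q$, and $Q$ is uniruled.
\end{proof}

\end{document}
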